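\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\title{A short proof of the product formula for Young books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\SB}{\mathrm{SB}}
\newcommand{\YB}{\mathrm{YB}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
  Kim and Oh introduced Young books and counted them by combining the
  Selberg integral formula with a theorem of Postnikov. In this paper
  their product formula is proved from scratch, using only the
  Vandermonde determinant and elementary calculus. Once the diagonal
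  is fixed, each page contributes a volume, which is found by removing
  one diagonal, column or row at a time. The remaining integral is
  determined by two recurrences in nonnegative integer parameters. The
  relation between Selberg books and Young books is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

In 1944 Selberg \cite{Selberg} showed that
\begin{equation}
  \label{eq:Selberg}
\int_{[0,1]^n}
\prod_{i=1}^n x_i^{\alpha-1} (1-x_i)^{\beta-1}
\prod_{i<j} |x_i-x_j|^{2\gamma}\, dx
=\prod_{j=0}^{n-1} \frac{\Gamma(\alpha+j\gamma)
\Gamma(\beta+j\gamma)\Gamma(1+(j+1)\gamma)}
{\Gamma(\alpha+\beta+(n+j-1)\gamma)\Gamma(1+\gamma)}
\end{equation}
for $\alpha,\beta>0$ and $\gamma\ge0$; see \cite{FW} for a survey.
Kim and Oh \cite{KimOh} connected this integral with Young books,
which are standard fillings of $m$ diagrams glued along a common
diagonal. Their main result \cite[Theorem~4.5]{KimOh} is a product
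formula for the number of Young books. For $m=1$ it counts standard
Young tableaux of a truncated shape also studied by Panova
\cite{Panova}, and for $m=2$ it counts those of a skew shape.

The original proof passes from permutations to Selberg books, and then
to Young books by means of generating functions and a theorem of
Postnikov \cite{Postnikov}. Kim and Okada \cite{KimOkada} obtained the
connection with the integral in another way, as a $q$-analogue proved
with $P$-partitions and Schur functions. Related $q$-integral methods
were developed in \cite{KimStanton,KimYoo}. For general $m$, both
routes leave the final evaluation to \eqref{eq:Selberg} with
$\gamma=m/2$, which is a substantial step. Selberg's proof needs
analytic continuation in $\gamma$ to reach odd $m$. Aomoto's proof
\cite{Aomoto}, as given in \cite[Section~8.2]{AAR}, needs limits in
the parameters. Anderson's proof \cite{Anderson} needs a second
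multiple integral, and so does its combinatorial version for even $m$,
due to Haupt \cite{Haupt}.

In this paper we prove the product formula, for all values of the
parameters, without quoting any of these results. There are two steps.
First, we compute the volume of a single page with a fixed diagonal.
The pages are then independent, so the number of Young books is an
integral of a product of such volumes. No Selberg books, generating
functions or symmetric functions are involved. Second, we evaluate
this integral by two moves on $r=\alpha-1$ and $s=\beta-1$:
\[
(n,r+1,s)\longrightarrow(n,r,s+1),\qquad
(n,0,s)\longrightarrow(n-1,m,s).
\]
These moves stay within the nonnegative integers and lead to $n=0$.
They produce the double factorials of the formula directly, so the
gamma function never appears.

The tools are classical, and our contribution is to combine them so
that nothing else is needed. Counting by volumes goes back at least to
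Stanley \cite{Stanley}, and was applied to tableaux in
\cite{Postnikov,Sun}. Our computation begins with the well-known
volume of the Gelfand--Tsetlin polytope \cite{Baryshnikov,Postnikov},
which we rederive. The removal of a column is a continuous counterpart
of the freezing of entries in \cite[Lemma~4.3]{KimOh}. The first move
uses Aomoto's method of integrating by parts and symmetrizing, with
test functions of the kind found in the work of Forrester and Ito
\cite{ForresterIto} and of Ito and Noumi \cite{ItoNoumi}. The second
move is a substitution from Selberg's own proof, see
\cite[Chapter~17]{Mehta}. Our proof is not bijective, and it does not
settle Problems~3.1 and~3.2 of \cite{KimOh}.

The rest of the paper is arranged as follows. In
Section~\ref{sec:volumes} we define Young books and express their
number as an integral. In Section~\ref{sec:number} we evaluate the
integral, which completes the proof of the product formula,
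Theorem~\ref{thm:main}. The last two sections are supplements. In
Section~\ref{sec:SB} we deduce the relation between Selberg books and
Young books, and in Section~\ref{sec:general} we allow larger diagonal
cells.

\section{$(n,\vr,\vs)$-Young books and volumes}
\label{sec:volumes}

We write
\[
F(k)=0!\,1!\cdots(k-1)!,\qquad
\Delta(x)=\prod_{1\le i<j\le n}(x_j-x_i),
\]
so that $F(0)=1$ and $F(k+1)=k!\,F(k)$.

For integers $n\ge1$ and $p,q\ge0$, the \emph{$(n,p,q)$-staircase}
consists of the cells $(i,j)$ with $1\le i\le p+n$, $1\le j\le n+q$
and $i\le p+j$, in matrix coordinates. Its \emph{diagonal cells} are
$(p+1,1),\dots,(p+n,n)$. A filling with numbers is \emph{increasing}
if every row increases to the right and every column increases
downwards. The diagonal entries then increase too, since the right
neighbor of one diagonal cell is the upper neighbor of the next.

Fix $m\ge1$ and sequences $\vr=(r_1,\dots,r_m)$ and
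$\vs=(s_1,\dots,s_m)$ of nonnegative integers with sums $r$ and $s$.
Put
\[
N=(r+s+1)n+m\binom n2+\sum_{k=1}^m r_ks_k,\qquad
C=\prod_{k=1}^m\frac{F(n+r_k+s_k)}{F(r_k)F(s_k)}.
\]

\begin{defn}[\cite{KimOh}]
  Take an $(n,r_k,s_k)$-staircase, the \emph{$k$th page}, for each
  $1\le k\le m$, and glue the pages along their diagonals. The
  resulting shape has $N$ cells. An \emph{$(n,\vr,\vs)$-Young book} is
  a bijective labeling of these cells by $1,\dots,N$ that is
  increasing on every page. We write $\YB(n,\vr,\vs)$ for the set of
  these labelings.
\end{defn}

Now let $x=(x_1,\dots,x_n)$ with $0<x_1<\dots<x_n<1$. Consider the
increasing fillings of the $(n,p,q)$-staircase with real numbers in
$(0,1)$ whose diagonal is $x$. They form a polytope, with the
non-diagonal entries as coordinates. Let $V_{p,q}(x)$ be its volume.

\begin{prop}\label{prop:page}
We have
\begin{equation}
  \label{eq:page}
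V_{p,q}(x)=\frac{F(p)F(q)}{F(n+p+q)}\,\Delta(x)
\prod_{i=1}^n x_i^p(1-x_i)^q.
\end{equation}
\end{prop}
\begin{proof}
  First let $p=q=0$. By the Vandermonde determinant, the claim is that
  \[
  V_{0,0}(x)=\det\left(\frac{x_i^{j-1}}{(j-1)!}\right)_{i,j=1}^n.
  \]
  Both sides are $1$ for $n=1$. For $n>1$, the non-diagonal cells form
  an $(n-1,0,0)$-staircase whose diagonal $y$ satisfies
  $x_i<y_i<x_{i+1}$. Using induction and integrating the determinant
  row by row, we get
  \[
  V_{0,0}(x)=\int_{x_1}^{x_2}\!\!\cdots\int_{x_{n-1}}^{x_n}
  V_{0,0}(y)\,dy_{n-1}\cdots dy_1
  =\det\left(\frac{x_{i+1}^j-x_i^j}{j!}\right)_{i,j=1}^{n-1}.
  \]
  This is the claimed $n\times n$ determinant, after subtracting from
  each row the row above it and expanding along the first column.

  Now suppose that \eqref{eq:page} holds for $(p,q)$ and all $n$. Give
  the $(n+1,p,q)$-staircase the diagonal $(\eps,x_1,\dots,x_n)$, where
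  $0<\eps<x_1$. The other entries of its first column satisfy
  $0<u_1<\dots<u_p<\eps$, so they range over a simplex of volume
  $\eps^p/p!$. The remaining columns form an $(n,p+1,q)$-staircase
  with diagonal $x$, see Figure~\ref{fig:column}. Every increasing
  filling of the latter with all entries above $\eps$ is compatible
  with every choice of $u_1,\dots,u_p$. The fillings with some entry
  at most $\eps$ have volume $O(\eps)$. Hence
  \[
  V_{p,q}(\eps,x)=\frac{\eps^p}{p!}\bigl(V_{p+1,q}(x)+O(\eps)\bigr).
  \]
  Substituting \eqref{eq:page} on the left and letting $\eps\to0$
  gives
  \[
  V_{p+1,q}(x)=\frac{p!\,F(p)F(q)}{F(n+1+p+q)}\,\Delta(x)
  \prod_{i=1}^n x_i^{p+1}(1-x_i)^q,
  \]
  which is \eqref{eq:page} for $(p+1,q)$. Removing the last row
  instead gives
  $V_{p,q}(x,1-\eps)=\frac{\eps^q}{q!}(V_{p,q+1}(x)+O(\eps))$, and
  hence \eqref{eq:page} for $(p,q+1)$.
\end{proof}

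\begin{figure}[ht]
\[
\begin{array}{c|ccc}
u_1  & *   & *   & *\\
u_2  & *   & *   & *\\
\eps & *   & *   & *\\
     & x_1 & *   & *\\
     &     & x_2 & *
\end{array}
\]
\caption{Removing the first column of a $(3,2,1)$-staircase leaves a
  $(2,3,1)$-staircase.}
\label{fig:column}
\end{figure}

Define
\[
w(x)=|\Delta(x)|^m\prod_{i=1}^n x_i^r(1-x_i)^s,\qquad
I_n(r,s)=\int_{0<x_1<\dots<x_n<1}w(x)\,dx.
\]

\begin{cor}\label{cor:integral}
We have $|\YB(n,\vr,\vs)|=N!\,I_n(r,s)/C$.
\end{cor}
\begin{proof}
  Fill the $N$ cells with numbers in $(0,1)$. Each relative order of
  the entries has volume $1/N!$, so the fillings that are increasing
  on every page have volume $|\YB(n,\vr,\vs)|/N!$. Once the diagonal
  $x$ is fixed, the pages are filled independently. Thus the same
  volume is the integral over $0<x_1<\dots<x_n<1$ of
  \begin{equation}
    \label{eq:product}
  \prod_{k=1}^m V_{r_k,s_k}(x)=\frac{w(x)}{C},
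  \end{equation}
  where we used Proposition~\ref{prop:page}.
\end{proof}

\section{The number of $(n,\vr,\vs)$-Young books}
\label{sec:number}

In this section we evaluate $I_n(r,s)$ for all integers $r,s\ge0$,
with $m\ge1$ fixed and $I_0(r,s)=1$. Double factorials are defined by
$0!!=1!!=1$ and $(k+2)!!=(k+2)\,k!!$. Let
\[
G_n(r)=\prod_{j=0}^{n-1}(2r+jm)!!.
\]

\begin{lem}\label{lem:balance}
  The quotient $I_n(r,s)/(G_n(r)G_n(s))$ depends on $r$ and $s$ only
  through $r+s$.
\end{lem}
\begin{proof}
  All integrals in this proof are over $[0,1]^n$. For $0\le k\le n$
  let
  \[
  f_k=x_1\cdots x_k\,(1-x_{k+1})\cdots(1-x_n)\,w(x),\qquad
  B_k=\int f_k\,dx>0.
  \]
  Since $w$ is symmetric, $B_0=n!\,I_n(r,s+1)$ and
  $B_n=n!\,I_n(r+1,s)$.

  Fix $1\le k\le n$ and put $g=x_kf_{k-1}=(1-x_k)f_k$. As a function
  of $x_k$, this is a multiple of
  $x_k^{r+1}(1-x_k)^{s+1}\prod_{j\ne k}|x_k-x_j|^m$. It is continuous
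  and piecewise polynomial, and it vanishes at $0$ and $1$. Therefore
  \[
  0=\int\frac{\partial g}{\partial x_k}\,dx
  =(r+1)B_{k-1}-(s+1)B_k+m\sum_{j\ne k}\int\frac{g}{x_k-x_j}\,dx,
  \]
  and all integrands are bounded because $m\ge1$. We average the $j$th
  integrand with its image under $x_j\leftrightarrow x_k$. This
  exchange fixes $f_k$ if $j<k$, and it fixes $f_{k-1}$ if $j>k$. So
  the average is
  \[
  \frac{f_k}2\cdot\frac{(1-x_k)-(1-x_j)}{x_k-x_j}=-\frac{f_k}2
  \quad\text{if }j<k,\qquad
  \frac{f_{k-1}}2\cdot\frac{x_k-x_j}{x_k-x_j}=\frac{f_{k-1}}2
  \quad\text{if }j>k.
  \]
  It follows that
  \[
  (2r+2+(n-k)m)\,B_{k-1}=(2s+2+(k-1)m)\,B_k.
  \]
  Multiplying over $k=1,\dots,n$, we obtain
  \[
  \frac{I_n(r+1,s)}{I_n(r,s+1)}
  =\prod_{j=0}^{n-1}\frac{2r+2+jm}{2s+2+jm}
  =\frac{G_n(r+1)G_n(s)}{G_n(r)G_n(s+1)}.\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:reduce}
  For $n\ge1$ and $t\ge0$ we have
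  $n(2t+2+(n-1)m)\,I_n(0,t)=2\,I_{n-1}(m,t)$.
\end{lem}
\begin{proof}
  Substitute $x_{i+1}=x_1+(1-x_1)y_i$, where
  $0<y_1<\dots<y_{n-1}<1$. The Jacobian is $(1-x_1)^{n-1}$, and the
  integrand of $I_n(0,t)$ becomes
  \[
  (1-x_1)^{nt+m\binom n2}\,\Delta(y)^m\prod_{i=1}^{n-1}y_i^m(1-y_i)^t.
  \]
  The integral over $y$ is $I_{n-1}(m,t)$, and the integral over $x_1$
  is $1/\bigl(n(t+1)+m\binom n2\bigr)$.
\end{proof}

Combining the two lemmas with Corollary~\ref{cor:integral} gives the
formula of Kim and Oh.

\begin{thm}\label{thm:main}
We have
\begin{equation}
  \label{eq:I}
I_n(r,s)=\frac{2^n}{n!}\prod_{j=1}^n
\frac{(jm)!!\,(2r+(j-1)m)!!\,(2s+(j-1)m)!!}{m!!\,(2r+2s+2+(n+j-2)m)!!},
\end{equation}
and consequently
\[
|\YB(n,\vr,\vs)|=\frac{2^nN!}{n!}
\prod_{k=1}^m\frac{F(r_k)F(s_k)}{F(n+r_k+s_k)}
\prod_{j=1}^n
\frac{(jm)!!\,(2r+(j-1)m)!!\,(2s+(j-1)m)!!}{m!!\,(2r+2s+2+(n+j-2)m)!!}.
\]
\end{thm}
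\begin{proof}
  By Lemma~\ref{lem:balance} we can write
  $I_n(r,s)=G_n(r)G_n(s)J_n(r+s)$, with $J_0=1$. Since
  \[
  \frac{G_{n-1}(m)}{G_n(0)}=\frac{(nm)!!}{m!!},\qquad
  \frac{G_n(t)}{G_{n-1}(t)}=(2t+(n-1)m)!!,
  \]
  Lemma~\ref{lem:reduce} says that
  \[
  J_n(t)=\frac2n\cdot\frac{(nm)!!}{m!!\,(2t+2+(n-1)m)!!}\,J_{n-1}(t+m).
  \]
  Replacing $(n,t)$ by $(n-1,t+m)$ raises $2t+2+(n-1)m$ by $m$. Hence
  $n$ iterations give
  \[
  J_n(t)=\frac{2^n}{n!}\prod_{j=1}^n
  \frac{(jm)!!}{m!!\,(2t+2+(n+j-2)m)!!},
  \]
  which is \eqref{eq:I}. The second formula follows from
  Corollary~\ref{cor:integral}.
\end{proof}

\section{Selberg books and Young books}
\label{sec:SB}

The relation between Selberg books and Young books is the main step in
\cite{KimOh}. We did not need it above, but it can be read off from
\eqref{eq:product}.

\begin{defn}[\cite{KimOh}]
  An \emph{$(n,\vr,\vs)$-Selberg book} is a bijective labeling of the
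  $N$ cells by $1,\dots,N$ in which, on every page, each diagonal
  entry is the smallest in its row and the largest in its column.
  Suppose the diagonal entries are $c_1<\dots<c_n$, and put $c_0=0$
  and $c_{n+1}=N+1$. The \emph{gap vector} $\vd=(d_0,\dots,d_n)$ is
  given by $d_i=c_{i+1}-c_i-1$. We write $\SB(n,\vr,\vs;\vd)$ and
  $\YB(n,\vr,\vs;\vd)$ for the sets of Selberg books and Young books
  with gap vector $\vd$.
\end{defn}

\begin{thm}\label{thm:SB}
  For every $\vd$ we have
  $|\SB(n,\vr,\vs;\vd)|=C\cdot|\YB(n,\vr,\vs;\vd)|$.
\end{thm}
\begin{proof}
  Fix the diagonal $x$, and let $t_i=x_{i+1}-x_i$ for $0\le i\le n$,
  where $x_0=0$ and $x_{n+1}=1$. The real fillings with the same
  relative order as a given book with gap vector $\vd$ form a product
  of simplices, of volume $\prod_i t_i^{d_i}/d_i!$. Thus
  \eqref{eq:product} gives
  \[
  \sum_{\vd}|\YB(n,\vr,\vs;\vd)|\prod_{i=0}^n\frac{t_i^{d_i}}{d_i!}
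  =\frac{w(x)}C.
  \]
  The corresponding sum for Selberg books is the volume of a box. Its
  sides are $x_j-x_i$ ($m$ times for each $i<j$), $x_i$ ($r$ times for
  each $i$), $1-x_i$ ($s$ times for each $i$), and otherwise $1$. So
  that sum equals $w(x)$. The two sums are homogeneous polynomials of
  degree $N-n$ in $t_0,\dots,t_n$, and their ratio is $C$ whenever the
  $t_i$ are positive with sum $1$. By homogeneity the ratio is $C$
  identically, and we can compare coefficients.
\end{proof}

This is \cite[Proposition~4.4]{KimOh}. When $r=s=0$ we have
$C=F(n)^m$, and we obtain \cite[Theorem~3.3]{KimOh}.

\section{Generalized Young books}
\label{sec:general}

Let $\va=(a_1,\dots,a_n)$ be a sequence of positive integers with sum
$a$. Cut the diagonal of the $(a,p,q)$-staircase into consecutive runs
of lengths $a_1,\dots,a_n$. Merge the triangle of cells spanned by the
$i$th run into one diagonal cell, which belongs to $a_i$ rows and
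$a_i$ columns. The result is the \emph{$(\va,p,q)$-staircase} of
\cite[Section~5]{KimOh}. Define $V_{\va,p,q}(x)$ and
$\YB(\va,\vr,\vs)$ as before, using these staircases as pages.

\begin{prop}\label{prop:general}
We have
\[
V_{\va,p,q}(x)=\frac{F(a_1)\cdots F(a_n)F(p)F(q)}{F(a+p+q)}
\prod_{i<j}(x_j-x_i)^{a_ia_j}\prod_{i=1}^n x_i^{pa_i}(1-x_i)^{qa_i}.
\]
\end{prop}
\begin{proof}
  We use induction on $a-n$, the case $a=n$ being
  Proposition~\ref{prop:page}. Suppose that $a_i=b+1\ge2$. Obtain
  $\va'$ by replacing $a_i$ with $(b,1)$, and $x'$ by replacing $x_i$
  with $(x_i,x_i+\eps)$ for a small $\eps>0$. The
  $(\va',p,q)$-staircase has $b$ additional non-diagonal cells, whose
  entries form a chain in $(x_i,x_i+\eps)$. If the other non-diagonal
  entries avoid $[x_i,x_i+\eps]$, they are subject to the same
  conditions in both staircases, whatever this chain is. Hence
  \[
  V_{\va',p,q}(x')=\frac{\eps^b}{b!}\bigl(V_{\va,p,q}(x)+O(\eps)\bigr).
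  \]
  Now let $\eps\to0$ and use $b!\,F(b)=F(a_i)$.
\end{proof}

The proofs of Corollary~\ref{cor:integral} and Theorem~\ref{thm:SB}
carry over with Proposition~\ref{prop:general} in place of
Proposition~\ref{prop:page}. In particular, for
$\va=(\ell,\dots,\ell)$ we find
\[
|\YB(\va,\vr,\vs)|=
\Bigl((\ell r+\ell s+1)n+\ell^2m\binom n2+\sum_{k=1}^m r_ks_k\Bigr)!\;
I\prod_{k=1}^m\frac{F(\ell)^nF(r_k)F(s_k)}{F(\ell n+r_k+s_k)},
\]
where $I$ is the right side of \eqref{eq:I} with $(r,s,m)$ replaced by
$(\ell r,\ell s,\ell^2m)$. This is \cite[Corollary~5.4]{KimOh}.

\end{document}
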